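# The exact second-order coding rate of large MIMO relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal coding rate, to second order, of acyclic networks of linear relays with large antenna arrays and quasi-static Gaussian fading. The network may have any fixed number of hops, direct links, line-of-sight components, antenna correlation and relay noise. The expansion is uniform in the blocklength and covers error probabilities down to $e^{-o(N)}$, where $N$ is the number of transmit antennas. For a single i.i.d. Rayleigh link it closes the gap left by Hoydis, Couillet and Piantanida: their achievability bound is exact. We also give closed-form approximations of all the constants for every such network.

## 1. Introduction

Zhuang, Zhang, Xu and Song [1] found the mean and variance of the mutual information of a correlated two-hop Rayleigh relay channel, with error $O(1/N)$, and proved a central limit theorem. Behind such results is an operational question: how many messages $M^*(n,\epsilon)$ can be sent in $n$ channel uses with error probability $\epsilon$? The law of the mutual information answers it only as $n\to\infty$, and only for a prescribed input covariance.

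**Previous coding results.** Hoydis, Couillet and Piantanida [2] studied one i.i.d. Rayleigh link with $n$ proportional to $N$. For the optimal error probability at second-order rate $r$, they proved
$$
\Phi(r/\theta_-)\le P_e(r)\le\Phi(r/\theta_+)\quad(r\le0),\qquad \tfrac12\le P_e(r)\le\Phi(r/\theta_+)\quad(r>0). \tag{1}
$$
Here $\Phi$ is the standard normal distribution function and $\theta_-<\theta_+$. They also identified the obstacle: the variance of the information density depends on a fourth moment of the codeword, which the power constraint does not control.

Zhang and Song obtained non-matching bounds for Rayleigh-product channels [3] and passive reflecting surfaces [4]. To our knowledge, the gap has remained open in all these models. Different limits are known for a fixed number of antennas: long codes over one fading block [5], and many independent blocks, with a peak-power restriction in the converse [6].

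**Previous results on mutual information.** First-order formulas are known for multi-hop chains and multiple reflecting surfaces [7–9]. Explicit variances for correlated channels are known for one and two hops [10, 1]. The recent extensions [11, 12] concern one hop. Fluctuations of rational functions of Gaussian matrices, with coefficients of fixed size, are computed in [13].

**What is new.**

- Theorem 1 gives matching converse and achievability bounds for general linear relay networks, at every blocklength.
- Theorem 2 gives the mean and covariance of the mutual informations of all these networks. It includes the line-of-sight, direct-link and many-hop extensions proposed in [1].
- Corollary 3 replaces (1) by an equality.

The main step is to show that the receiver can estimate the uncontrolled fourth-order statistic of the codeword. A code close to capacity must then give that statistic the value it has for Gaussian codewords.

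The principle that outputs of good codes look Gaussian comes from Polyanskiy and Verdú [14]; see [15] for a recent use in a second-order converse. We also use the meta-converse [16], channel enhancement in the spirit of [17], and a variant of second-order Poincaré inequalities [18]. Theorem 2 uses linearization [19] and stochastic calculus along characteristics [20, 21].

## 2. Model and results

Fix integers $m,\ell$ and a number $\kappa\ge1$. The transmitter has $N$ antennas. Every other dimension except the blocklength is at most $\kappa N$, and every deterministic matrix in the model has operator norm at most $\kappa$.

Positive constants $K,c$ depend only on $m,\ell,\kappa$ and may change from line to line. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for Schatten norms, and $\tau=N^{-1}\operatorname{tr}$.

Let $Z=(Z_1,\dots,Z_m)$ be independent rectangular matrices with i.i.d. $\mathcal{CN}(0,1/N)$ entries. The antennas of the network are divided into nodes $1,\dots,\ell$, and the matrix of all links is
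$$
H=A+\sum_{e=1}^m B_eZ_eC_e .
$$
The network is **acyclic**: $A$ is strictly block lower triangular, and every node on which $C_e$ has a nonzero column precedes every node on which $B_e$ has a nonzero row. Fixed relay gains are absorbed into these matrices.

At times $t=1,\dots,n$, the antenna signals $\zeta_t$ and the output $y_t$ satisfy
$$
\zeta_t=H\zeta_t+Jx_t+\xi_t,\qquad y_t=R\zeta_t+w_t .
$$
The noises $\xi_t\sim\mathcal{CN}(0,P_0)$ and $w_t\sim\mathcal{CN}(0,I)$ are independent, and $P_0$ may be singular. Thus $y_t$ is $Fx_t$ plus noise of covariance $\Sigma$, where
$$
U=(I-H)^{-1}=\sum_{k<\ell}H^k,\qquad F=RUJ,\qquad \Sigma=I+RUP_0U^*R^* .
$$
The channel of [1] has $\ell=3$, $m=2$ and $A=0$.

The fading $Z$ is constant over a codeword. The receiver knows $Z$, and the transmitter knows only its law. Every codeword $x\in\mathbb C^{N\times n}$ satisfies $\|x\|_2^2\le nN$. Let $M^*(n,\epsilon)$ be the largest size of a code with average error probability at most $\epsilon$.

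Put $\mathcal I(Q)=\log\det(\Sigma+FQF^*)-\log\det\Sigma$. Let $Q$ maximize $\mathbb E\mathcal I$ subject to $Q\ge0$ and $\operatorname{tr}Q\le N$. Define
$$
S=\Sigma+FQF^*,\qquad G=F^*S^{-1}F,\qquad \lambda=\mathbb E\,\tau(GQ),
$$
$$
\mathsf C=\mathbb E\mathcal I(Q),\qquad \mathsf v=\operatorname{Var}\mathcal I(Q),\qquad \mathsf V=\operatorname{tr}\big[I-(I-\lambda Q)^2\big].
$$

**Theorem 1.** Assume $\mathsf C\ge N/\kappa$. For $n\ge1$ and $0<\epsilon<1$, put
$$
\sigma^2=n^2\mathsf v+n\mathsf V,\qquad L=\log\frac{N}{\epsilon(1-\epsilon)} .
$$
There are constants $K,c_0>0$ such that, whenever $L\le c_0N$,
$$
\Big|\log M^*(n,\epsilon)-n\mathsf C-\sigma\,\Phi^{-1}(\epsilon)\Big|\le K\,\frac{n(n+N)}{\sigma}\,\frac{L^{3/4}}{N^{1/4}} . \tag{2}
$$

We will see that $\mathsf V\asymp N$ and $\mathsf v\le K$. Hence $\sigma^2\asymp n(n+N)$ if either $n=O(N)$ or $\mathsf v\ge c$. The latter holds when the first hop is Rayleigh, as in [1–3]; see Section 9. In either case,
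$$
\log M^*(n,\epsilon)=n\mathsf C+\sqrt{n^2\mathsf v+n\mathsf V}\,\Big(\Phi^{-1}(\epsilon)+O(L^{3/4}N^{-1/4})\Big).
$$
The last error is $o(1)$ for fixed $\epsilon$. It is $o(|\Phi^{-1}(\epsilon)|)$ whenever $\epsilon\to0$ with $\log(1/\epsilon)=o(N)$.

To compute the constants, let
$$
\mathcal J(P)=\log\det(I+RUPU^*R^*),
$$
so that $\mathcal I(Q)=\mathcal J(P_0+JQJ^*)-\mathcal J(P_0)$. Set $E_e=B_eB_e^*\oplus0$ and $E_{-e}=0\oplus C_e^*C_e$. Consider the $2m$ scalar equations, indexed by $\alpha=\pm1,\dots,\pm m$,
$$
g_\alpha=\tau(E_{-\alpha}\mathbb M),\qquad 
\mathbb M=\left[\begin{pmatrix}P&I-A\\-(I-A)^*&R^*R\end{pmatrix}+\sum_\alpha g_\alpha E_\alpha\right]^{-1}. \tag{3}
$$

**Theorem 2.** Let $P,P'\ge0$ have bounded norms. Equation (3) has exactly one nonnegative solution. Let $\mathbb M'$ be the corresponding matrix for $P'$, and put $\mathcal K_{\alpha\beta}=\tau(E_{-\alpha}\mathbb ME_\beta\mathbb M')$. As $N\to\infty$,
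$$
\mathbb E\mathcal J(P)=-\log\det\mathbb M-N\sum_{e=1}^mg_eg_{-e}+O(1/N),
$$
$$
\operatorname{Cov}(\mathcal J(P),\mathcal J(P'))=-\log|\det(I_{2m}+\mathcal K)|+O(1/N).
$$
Any fixed real linear combination $f$ of such variables is within $O(1/(N\operatorname{Var}f))$ of a Gaussian in total variation. In the setting of Theorem 1, taking $P=P_0+JQJ^*$ gives
$$
\lambda=\tau\big((JQJ^*\oplus0)\mathbb M\big)+O(N^{-2}).
$$

Section 9 shows that $Q$ can also be obtained from these formulas.

**Corollary 3.** Consider one i.i.d. Rayleigh link with $\gamma N$ receive antennas, noise variance $z$ and $n=\beta N$. Let $\delta_0>0$ solve $\delta_0\big(z+(1+\delta_0)^{-1}\big)=\gamma$, and put $\lambda_0=\delta_0/(1+\delta_0)$. For every real $r$, the optimal error probability at $\log M=n\mathsf C+(r+o(1))\sqrt{nN}$ converges to
$$
\Phi(r/\theta_+),\qquad \theta_+^2=-\beta\log(1-\lambda_0^2/\gamma)+\lambda_0(2-\lambda_0).
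$$
This is the constant $\theta_+$ in (1).

## 3. Preliminaries

### Gaussian estimates

We use three standard facts about a function $f$ of a standard real Gaussian vector $g$; see [22, 23].

- **(G1)** For $p\ge2$, $\|f-\mathbb Ef\|_{L^p}\le K\sqrt p\,\|\nabla f\|_{L^p}$. By Markov's inequality, $|f-\mathbb Ef|\le K\sqrt p\,\|\nabla f\|_{L^p}$ outside probability $e^{-p}$.
- **(G2)** A real $b$-Lipschitz function deviates from its mean, or from a median, by at least $t$ with probability at most $2e^{-t^2/2b^2}$.
- **(G3)** For real $f$ and an independent copy $g'$,
$$\operatorname{Var}f=\int_0^1\mathbb E\big\langle\nabla f(g),\nabla f(tg+\sqrt{1-t^2}g')\big\rangle\,dt .$$

Gradients always refer to standard real Gaussian coordinates. A unit step in these coordinates changes $Z$ by at most $N^{-1/2}$ in Frobenius norm.

Throughout Sections 3–7, set
$$
s=\sqrt{n(n+N)},\qquad u=s\sqrt N,\qquad \eta=(L/N)^{1/4},\qquad \delta=e^{-L}.
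$$
Then $u\ge\max(N,n\sqrt N)$ and $L\le\eta^2u=s\sqrt L$. Choosing $c_0$ small makes $\eta$ small and $N$ large.

For matrices with $n$ columns and at most $KN$ rows, define the norm
$$
\nu(y)=\|y\|_4/\sqrt u .
$$
Since $\|y\|_2^2\le\sqrt{\operatorname{rank}y}\,\|y\|_4^2$, we have
$$
\|yy^*\|_2=u\,\nu(y)^2,\qquad \|y\|_2^2\le KnN\,\nu(y)^2. \tag{4}
$$

A $d\times n$ matrix $W$ with i.i.d. $\mathcal{CN}(0,1)$ entries satisfies $\mathbb E\|W\|_4^4=dn(d+n)$. Hence $\mathbb E\nu(W)\le K$ for $d\le KN$. Also $\mathbb E\|Z\|\le K$, where $\|Z\|=\max_e\|Z_e\|$.

Write $\Lambda$ for any quantity of the form $K(1+\|Z\|+\nu(W))^K$. By (G2),
$$
\|\Lambda\|_{L^p}\le K\qquad(p\le2N). \tag{5}
$$
Fix an event $\mathcal B=\{\|Z\|\le K\}$ of probability at least $1-e^{-N}$.

Call a matrix function of $Z$ **tame** if it is built from the $Z_e,Z_e^*$ and deterministic matrices of bounded norm by a bounded number of sums, products and inversions. Each inverse is required to have norm at most $K(1+\|Z\|)^K$ for all $Z$.

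By the Leibniz rule, the derivative of a tame matrix in a direction $h$ is a bounded sum of terms $T_1h_eT_2$ and $T_1h_e^*T_2$, with $T_1,T_2$ tame. Second derivatives have the same form with two insertions. In particular, for tame $T$ and deterministic $A_0$,
$$
\|\nabla\operatorname{tr}(TA_0)\|\le\Lambda\|A_0\|_2/\sqrt N,\qquad \operatorname{Var}\operatorname{tr}(TA_0)\le K\|A_0\|_2^2/N. \tag{6}
$$

### The optimal covariance

**Lemma 4.** Put $\bar G=\mathbb EG$. Then
$$
c\le\lambda\le K,\quad \bar G\le\lambda I,\quad (\lambda I-\bar G)Q=0,\quad \operatorname{tr}Q=N,\quad \lambda Q\le I .
$$
Consequently $\lambda N\le\mathsf V\le2\lambda N$.

*Proof.* Let $\mu_j$ be the eigenvalues of $Q^{1/2}F^*\Sigma^{-1}FQ^{1/2}$. Then
$$
\mathsf C=\mathbb E\sum_j\log(1+\mu_j),\qquad \lambda N=\mathbb E\sum_j\frac{\mu_j}{1+\mu_j},\qquad \mathbb E\sum_j\mu_j\le KN .
$$
This gives $\lambda\le K$. The inequality $\log(1+\mu)\le\mu/\sqrt{1+\mu}$ and Cauchy–Schwarz give $\mathsf C^2\le K\lambda N^2$, so $\lambda\ge c$.

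First-order optimality gives $\operatorname{tr}(\bar GQ')\le\operatorname{tr}(\bar GQ)=\lambda N$ for every feasible $Q'$. Taking $Q'$ of rank one shows $\bar G\le\lambda I$. Equality therefore holds throughout
$$
\lambda N=\operatorname{tr}(\bar GQ)\le\lambda\operatorname{tr}Q\le\lambda N .
$$
Hence $\operatorname{tr}Q=N$ and $(\lambda I-\bar G)Q=0$. Finally, $\lambda Q=\mathbb E[Q^{1/2}GQ^{1/2}]\le I$. ∎

### Enhancing the channel

Give the receiver an additional observation by replacing
$$
F\ \text{ with }\ \begin{pmatrix}F\\(\lambda I-\bar G)^{1/2}\end{pmatrix},\qquad \Sigma\ \text{ with }\ \Sigma\oplus I .
$$
A converse for this enhanced channel applies to the original one. For codewords with columns in the range of $Q$, the new output is independent noise. Achievability with such codewords therefore transfers back to the original channel.

We use the enhanced channel through Section 7. The matrix $S$ becomes $S\oplus I$, while $\mathcal I(Q)$ and $GQ$ are unchanged. With $\Gamma=F^*F$, we now have
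$$
\mathbb EG=\lambda I,\qquad \bar\Gamma:=\mathbb E\Gamma\ge\lambda I, \tag{7}
$$
where the inequality follows from $S\ge I$.

The matrices $F,S^{-1},\Sigma^{-1}$ are tame. Moreover, $\Sigma=F_0F_0^*$ for the tame matrix $F_0=[\,I,\ RUP_0^{1/2}\,]\oplus I$.

Let $U_e$ denote $U$ evaluated at $Z_e=0$. Acyclicity gives $C_eU_eB_e=0$, so $U=U_e+U_eB_eZ_eC_eU_e$. Thus, for each $e$,
$$
F=a_0+aZ_eb, \tag{8}
$$
where $a_0,a,b$ are tame and do not depend on $Z_e$.

## 4. The information density

Let $\mathbb P_x$ be the law of $(Z,Y)$ when $Y=Fx+F_0W$, with $W$ a standard complex Gaussian matrix. Let $X$ have i.i.d. $\mathcal{CN}(0,Q)$ columns, and let $\mathbb Q$ be the law of $(Z,Y)$ when $X$ is sent. Define
$$
i_x=\log\frac{d\mathbb P_x}{d\mathbb Q}=n\mathcal I(Q)+\operatorname{tr}Y^*S^{-1}Y-\operatorname{tr}(Y-Fx)^*\Sigma^{-1}(Y-Fx).
$$

Put $D=xx^*-nQ$. Gaussian integration over $W$ gives
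$$
\begin{aligned}
\mathbb E_x[i_x\mid Z]&=n\mathcal I(Q)+\operatorname{tr}(GD),\\
\operatorname{Var}_x(i_x\mid Z)&=2\operatorname{tr}(F^*S^{-1}\Sigma S^{-1}Fxx^*)+n\operatorname{tr}\big[(I-S^{-1}\Sigma)^2\big].
\end{aligned} \tag{9}
$$
By (7),
$$
\mathbb E_xi_x=n\mathsf C+\lambda(\|x\|_2^2-nN). \tag{10}
$$

Write $\sigma_x^2=\operatorname{Var}_xi_x$. When $X$ is sent, the conditional mean of $i_X$ given $Z$ is $n\mathcal I(Q)$. Diagonalizing the channel shows that its conditional variance is $2n\sum_j\mu_j/(1+\mu_j)$. Its total variance is therefore $n^2\mathsf v+2n\lambda N$.

By (10), $\operatorname{Var}\mathbb E[i_X\mid X]=n\lambda^2\operatorname{tr}Q^2$. Subtracting gives the exact identity
$$
\mathbb E\sigma_X^2=\sigma^2. \tag{11}
$$

**Lemma 5.** Under $\mathbb P_x$, as a function of $(Z,W)$,
$$
\|\nabla i_x\|\le\Lambda(1+\nu(x))^2s,\qquad \|\nabla^2i_x\|\le\Lambda(1+\nu(x))^2s/\sqrt N .
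$$

*Proof.* Stack $x$ and $W$ into a matrix $\mathbf w$. Then $i_x=n\mathcal I(Q)+\operatorname{tr}(\mathbf w^*T\mathbf w)$ with $T$ tame.

The Leibniz rule gives $\|\nabla\mathcal I(Q)\|\le\Lambda$ and $\|\nabla^2\mathcal I(Q)\|\le\Lambda/N$. In particular, $\mathsf v\le K$. The same rule and Hölder's inequality bound the derivatives of $i_x$ in unit directions:

| Directions | Bound |
|---|---|
| $Z$ | $\Lambda(n+\Vert\mathbf w\Vert_4^2/\sqrt N)$ |
| $W$ | $\Lambda\Vert\mathbf w\Vert_2$ |
| $Z,Z$ | $\Lambda(n+\Vert\mathbf w\Vert_4^2)/N$ |
| $Z,W$ | $\Lambda\Vert\mathbf w\Vert_4/\sqrt N$ |
| $W,W$ | $\Lambda$ |

Now use (4) and $s/\sqrt N=u/N\ge1$. ∎

**Lemma 6.** Fix a constant $\rho$. If $\nu(x)\le\rho$, then $i_x$ under $\mathbb P_x$ can be coupled with a standard normal variable $\chi$ so that
$$
|i_x-\mathbb E_xi_x-\sigma_x\chi|\le K\eta s\sqrt L
$$
outside probability $K\delta$.

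*Proof.* Write $i_x=f(\omega_1)$, where $\omega$ is a standard vector Brownian motion. The martingale representation is
$$
f(\omega_1)-\mathbb Ef=\int_0^1h_t\cdot d\omega_t,\qquad h_t=\mathbb E[\nabla f(\omega_1)\mid\omega_t].
$$
Its quadratic variation $q=\int_0^1|h_t|^2dt$ has mean $\sigma_x^2$.

As a function of $\omega_t$, the gradient of $|h_t|^2$ is $2\mathbb E[\nabla^2f(\omega_1)\mid\omega_t]h_t$. By Lemma 5 and (5), its $L^p$ norm at $p=L$ is at most $Ks^2/\sqrt N$. Hence (G1), Minkowski's inequality and Markov's inequality give $|q-\sigma_x^2|\le K\eta^2s^2$ outside probability $\delta$.

By the Dambis–Dubins–Schwarz theorem, $f(\omega_1)-\mathbb Ef=\mathsf B(q)$ for a scalar Brownian motion $\mathsf B$. The reflection principle gives
$$
\sup_{t\ge0,\ |t-\sigma_x^2|\le K\eta^2s^2}|\mathsf B(t)-\mathsf B(\sigma_x^2)|\le K'\eta s\sqrt L
$$
outside probability $4\delta$. Write $\mathsf B(\sigma_x^2)=\sigma_x\chi$. ∎

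## 5. The receiver can estimate the variance

The variance $\sigma_x^2$ is a quartic polynomial in $x$. We show that, up to a small error, it is the mean of a well-behaved function of the matched-filter output
$$
\hat Y=F^*Y .
$$

The first step is to invert the map $\mathcal H(A_0)=\mathbb E[\Gamma A_0\Gamma]$ on $N\times N$ matrices. Note that $\operatorname{tr}(A_1\mathcal H(A_2))=\operatorname{tr}(\mathcal H(A_1)A_2)$. We write $\mathring T=T-\mathbb ET$.

**Lemma 7.** The map $\mathcal H$ is invertible, and
$$
\mathbb E\|FA_0F^*\|_2^2\ge c\|A_0\|_2^2,\qquad \|\mathcal H^{-1}A_0\|_2\le K\|A_0\|_2,\qquad \|\mathcal H^{-1}A_0\|\le K\|A_0\| .
$$

*Proof.* Suppose $\|A_0\|_2=1$. Let $Z'$ be an independent copy of $Z$, and define
$$
Z^{(k)}=(Z'_1,\dots,Z'_k,Z_{k+1},\dots,Z_m),\qquad \phi_k=\mathbb E\|F(Z)A_0F(Z^{(k)})^*\|_2^2 .
$$
Then $\phi_k\le K$, and (7) gives $\phi_m=\operatorname{tr}(A_0^*\bar\Gamma A_0\bar\Gamma)\ge\lambda^2$.

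Condition on everything except $Z_k,Z'_k$. By (8),
$$
F(Z)=a_0+aZ_kb,\quad F(Z^{(k-1)})=a_0'+a'Z_kb',\quad F(Z^{(k)})=a_0'+a'Z'_kb' .
$$
Set
$$
A_1=bA_0b'^*,\qquad \Theta=\tau(A_1)\,aa'^*,\qquad \pi=N^{-2}\|a\|_2^2\|a'\|_2^2\|A_1\|_2^2 .
$$
Expand each product into its constant part, its two linear parts and its centered quadratic part. These are orthogonal. Wick's formula gives the conditional versions of $\phi_{k-1}$ and $\phi_k$ as
$$
\|a_0A_0a_0'^*+\Theta\|_2^2+l+\pi\qquad\text{and}\qquad \|a_0A_0a_0'^*\|_2^2+l+\pi,
$$
with the same contribution $l\ge0$ from the linear parts. Thus $\mathbb E\pi\le\phi_{k-1}$ and $\phi_k\le2\phi_{k-1}+2\mathbb E\|\Theta\|_2^2$. Also,
$$
\|\Theta\|_2^2\le\frac KN\|A_1\|_2^2\,\|a\|\|a'\|\,\|a\|_2\|a'\|_2=K\|a\|\|a'\|\|A_1\|_2\sqrt\pi .
$$
Cauchy–Schwarz now gives $\phi_k\le K\sqrt{\phi_{k-1}}$. Iterating $m$ times shows $\phi_0\ge c$. Since $\phi_0=\operatorname{tr}(A_0^*\mathcal HA_0)$, the first two estimates follow.

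Next let $\|A_0\|\le1$ and $A'=\mathcal H^{-1}A_0$. Then $\|A'\|_1\le\sqrt N\|A'\|_2\le KN$. By (6), $\operatorname{Var}(v^*\Gamma w)\le K/N$ for unit vectors $v,w$. Expanding $A'$ in its singular value decomposition and using Cauchy–Schwarz gives
$$
\|\mathbb E[\mathring\Gamma A'\mathring\Gamma]\|\le K\|A'\|_1/N\le K .
$$
Since $A_0=\bar\Gamma A'\bar\Gamma+\mathbb E[\mathring\Gamma A'\mathring\Gamma]$, (7) yields $\|A'\|\le K$. ∎

A **test** is a function $\psi:\mathbb C^{N\times n}\to\mathbb C$ satisfying
$$
|\psi(y)-\psi(y')|\le K\,\nu(y-y')\,(1+\nu(y)+\nu(y'))^3 .
$$
Its **response** is $\Psi(x)=\mathbb E_x\psi(\hat Y)$. Thus $\mathbb E\Psi(X)=\mathbb E_{\mathbb Q}\psi(\hat Y)$.

Under $\mathbb P_x$, we have $\hat Y=T_1x+T_2W$ with $T_1,T_2$ tame. Under $\mathbb Q$, the same form holds with $x=0$ and a larger $W$. Therefore $\nu(\hat Y)\le\Lambda(1+\nu(x))$, and every unit directional derivative satisfies
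$$
\nu(\partial\hat Y)\le\Lambda(1+\nu(x))/\sqrt N . \tag{12}
$$
By (G1), under $\mathbb Q$, and under $\mathbb P_x$ when $\nu(x)$ is bounded, every test satisfies
$$
\operatorname{Var}\psi(\hat Y)\le K/N,\qquad \Pr\big(|\psi(\hat Y)-\mathbb E\psi(\hat Y)|>K\eta^2\big)\le\delta . \tag{13}
$$

Call a function $f(x)$ **visible** if there are tests $\psi_1$ and $\psi_2\ge0$, with responses $\Psi_1,\Psi_2$, such that
$$
|f(x)-\Psi_1(x)|\le(1+\nu(x)^2)\Psi_2(x)\quad\text{for all }x,\qquad \mathbb E_{\mathbb Q}\psi_2(\hat Y)^2\le K/N . \tag{14}
$$
Constant functions of any size are visible. Visibility is preserved by bounded linear combinations and, by Minkowski's inequality, by averages with uniform constants.

**Proposition 8.** The function $\sigma_x^2/s^2$ is visible.

*Proof.* **Step 1: linear functions of $D$.** Put
$$
\hat D(y)=\mathcal H^{-1}\big(yy^*-\mathbb E_{\mathbb Q}\hat Y\hat Y^*\big).
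$$
Since $\mathbb E_x\hat Y\hat Y^*=\mathcal H(xx^*)+n\mathbb E[F^*\Sigma F]$, we have $\mathbb E_x\hat D(\hat Y)=D$. Lemma 7 and (4) show that
$$
\frac{\operatorname{tr}(A_0\hat D)}u\quad(\|A_0\|_2\le K),\qquad \frac{\operatorname{tr}(A_0\hat D)}{nN}\quad(\|A_0\|\le K)
$$
are tests. The same expressions with $D$ in place of $\hat D$ are therefore visible.

**Step 2: covariance terms.** Let $T,T'$ be tame $N\times N$ matrices, possibly depending also on an independent copy of $Z$. Define $\mathcal R(A_0)=\mathbb E[\mathring TA_0\mathring T']$.

The coefficients of this linear map are the numbers $\mathbb E[\mathring T_{ij}\mathring T'_{kl}]$. Arrange them in an $N^2\times N^2$ matrix indexed by $(ij),(kl)$. By (6), that matrix has operator norm at most $K/N$, so the sum of its squared entries is at most $K$. Hence $\mathcal R$ has bounded Hilbert–Schmidt norm.

It follows that $\psi=\|\mathcal R\hat D\|_2/u$ is a test. Expand $\mathcal R$ in its singular value decomposition, and apply (13) to the first type of test in Step 1. Since $\mathbb E_{\mathbb Q}\hat D(\hat Y)=0$, this gives $\mathbb E_{\mathbb Q}\psi(\hat Y)^2\le K/N$.

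We have $\|D\|_2\le Ku(1+\nu(x)^2)$, and Jensen's inequality gives $\|\mathcal RD\|_2\le u\Psi(x)$. Hence
$$
u^{-2}\big|\mathbb E\operatorname{tr}(\mathring TD\mathring T'D)\big|\le K(1+\nu(x)^2)\Psi(x).
$$
Thus $u^{-2}\mathbb E\operatorname{tr}(\mathring TD\mathring T'D)$ is visible, with $\psi_1=0$.

**Step 3: quadratic functions of $D$.** Let $A_1,A_2$ have bounded operator norms, and put $A_j'=\mathcal H^{-1}A_j$. By Lemma 7,
$$
\psi(y)=u^{-2}\operatorname{tr}(A_1'yy^*A_2'yy^*)
$$
is a test. With $\Pi=\Gamma xx^*\Gamma$ and $\Omega=F^*\Sigma F$, Wick's formula gives
$$
\begin{aligned}
u^2\,\mathbb E_x[\psi(\hat Y)\mid Z]={}&\operatorname{tr}\big[A_1'(\Pi+n\Omega)A_2'(\Pi+n\Omega)\big]+n\operatorname{tr}(A_1'\Omega)\operatorname{tr}(A_2'\Omega)\\
&+\operatorname{tr}(A_1'\Pi)\operatorname{tr}(A_2'\Omega)+\operatorname{tr}(A_1'\Omega)\operatorname{tr}(A_2'\Pi).
\end{aligned}
$$
Substitute $xx^*=D+nQ$, average over $Z$, and use $(n+N)/u^2=1/(nN)$. For $T_j=\Gamma A_j'\Gamma$ and some deterministic $A_0$ with $\|A_0\|\le K$, we obtain
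$$
\Psi(x)=\frac{\mathbb E\operatorname{tr}(T_1DT_2D)}{u^2}+\frac{\operatorname{tr}(A_0D)}{nN}+\text{constant}.
$$
Since $\mathbb ET_j=A_j$, Steps 1 and 2 show that $u^{-2}\operatorname{tr}(A_1DA_2D)$ is visible. Applying Step 2 once more, $u^{-2}\mathbb E\operatorname{tr}(TDT'D)$ is visible for all tame $T,T'$.

**Step 4: the variance.** By (9), for some $A_0$ with $\|A_0\|\le K$,
$$
\sigma_x^2=\text{constant}+\operatorname{tr}(A_0D)+2n\operatorname{Cov}(\mathcal I(Q),\operatorname{tr}GD)+\operatorname{Var}\operatorname{tr}(GD).
$$
By (6), the covariance term is a linear functional of $D$ with Frobenius norm at most $Kn/\sqrt N$. After division by $s^2$, both linear terms are covered by Step 1.

The gradient of $\operatorname{tr}(GD)$ in the standard coordinates of $Z_e$ is $N^{-1/2}$ times a bounded sum of matrices $T_1DT_2$, with $T_1,T_2$ tame. By (G3), its variance is an average of bounded sums of terms $N^{-1}\mathbb E\operatorname{tr}(TDT'D)$. Here $T,T'$ are tame in $(Z,Z')$, uniformly in the interpolation parameter. Since $Ns^2=u^2$, Step 3 completes the proof. ∎

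Fix the tests supplied by Proposition 8. Call $x$ **typical** if
$$
\nu(x)\le\rho,\qquad |\Psi_j(x)-\mathbb E\Psi_j(X)|\le K_1\eta\quad(j=1,2).
$$
The constants $\rho,K_1$ are chosen in the next section.

Averaging (14) at $x=X$ and using (11) gives $\mathbb E\Psi_1(X)=\sigma^2/s^2+O(N^{-1/2})$. Also $\mathbb E\Psi_2(X)\le KN^{-1/2}$. Therefore every typical $x$ satisfies
$$
|\sigma_x^2-\sigma^2|\le K\eta s^2 . \tag{15}
$$

## 6. Atypical codewords are rarely decoded

Consider a code with codewords $x_j$ and disjoint decoding regions $\mathcal D_j$, for $j=1,\dots,M$. For any set $\mathcal T$ of messages and any function $\phi(Z,Y)\ge0$,
$$
\frac1M\sum_{j\in\mathcal T}\mathbb P_{x_j}(\mathcal D_j)\le\max_{j\in\mathcal T}\mathbb P_{x_j}\big(e^{i_{x_j}}>M\phi\big)+\mathbb E_{\mathbb Q}\phi . \tag{16}
$$
Indeed, the part of $\mathcal D_j$ on which $e^{i_{x_j}}\le M\phi$ has $\mathbb P_{x_j}$-probability at most $M\mathbb E_{\mathbb Q}[\phi1_{\mathcal D_j}]$.

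**Proposition 9.** For sufficiently large constants $\rho$ and then $K_1$, every code with $\log M\ge n\mathsf C+\sigma\Phi^{-1}(\epsilon)$ satisfies
$$
\frac1M\sum_{j:\ x_j\text{ not typical}}\mathbb P_{x_j}(\mathcal D_j)\le K\delta .
$$

*Proof.* Since $\sigma\le Ks$ and $|\Phi^{-1}(\epsilon)|\le\sqrt{2L}$, we have $\log M\ge n\mathsf C-K\eta^2u$. By (10), Lemma 5 and (G1), each codeword satisfies
$$
i_x-\log M\le K\eta^2u\,(1+\nu(x))^2 \tag{17}
$$
outside $\mathbb P_x$-probability $\delta$.

**Codewords with $\nu(x)>\rho$.** Under $\mathbb Q$, conditionally on $Z\in\mathcal B$, the variable $\|\hat Y\|_4$ is $K$-Lipschitz with mean at most $K\sqrt u$. By (G2), there are constants $\theta,K_2>0$ such that
$$
\phi=1_{\mathcal B}\exp\big(\theta u\,\nu(\hat Y)^2-K_2u\big)
$$
has $\mathbb E_{\mathbb Q}\phi\le e^{-u}\le\delta$.

Jensen's inequality and (7) give $\mathbb E_x\nu(\hat Y)\ge\nu(\bar\Gamma x)\ge\lambda\nu(x)$. For $\nu(x)\ge1$ and $\eta$ small, (12) and (G1) then give $\nu(\hat Y)\ge\lambda\nu(x)/2$ outside probability $\delta$. When this holds and $Z\in\mathcal B$,
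$$
\log\phi\ge u\big(\theta\lambda^2\nu(x)^2/4-K_2\big).
$$
For $\rho$ large and $\eta$ small, this exceeds the right side of (17). By (16), these codewords contribute at most $4\delta$.

**Codewords with $\nu(x)\le\rho$ that fail a test.** Let $\psi$ be either test and put $\bar\psi=\mathbb E_{\mathbb Q}\psi(\hat Y)$. By (5) and (13), there is a constant $\rho'$ such that
$$
\mathcal A=\{y:\nu(y)\le\rho',\ |\psi(y)-\bar\psi|\le\eta\}
$$
satisfies $\mathbb Q(\hat Y\notin\mathcal A)\le2\delta$. By Markov's inequality,
$$
\mathcal B'=\mathcal B\cap\{\mathbb Q(\hat Y\in\mathcal A\mid Z)\ge1/2\}
$$
has probability at least $1-5\delta$. This event depends only on $Z$, so it has the same probability under every $\mathbb P_x$.

Let $d(y)$ be the $\nu$-distance from $y$ to $\mathcal A$. Under $\mathbb Q$, conditionally on $Z\in\mathcal B'$, the variable $d(\hat Y)$ is $K/\sqrt u$-Lipschitz and has median zero. By (G2), for some $c_1>0$ and every $t>0$,
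$$
\phi=\delta\,e^{c_1t^2u}\,1_{\mathcal B'}1\{d(\hat Y)\ge t\}
$$
has $\mathbb E_{\mathbb Q}\phi\le2\delta$. Choose $t=K_3\eta$, with $K_3$ so large that $c_1t^2u-L$ exceeds the right side of (17) for $\nu(x)\le\rho$. We may assume $t\le1$.

If $d(\hat Y)<t$, the test property gives $|\psi(\hat Y)-\bar\psi|\le\eta+Kt$. On the other hand, (13) gives $|\psi(\hat Y)-\Psi(x)|\le\eta$ outside $\mathbb P_x$-probability $\delta$.

Choose $K_1>2+KK_3$. If $|\Psi(x)-\bar\psi|>K_1\eta$, it follows that $d(\hat Y)\ge t$ outside $\mathbb P_x$-probability $\delta$. Thus $\mathbb P_x(e^{i_x}>M\phi)\le7\delta$. Apply (16) for each of the two tests. ∎

## 7. Proof of Theorem 1

Put $\Delta=\eta s^2\sqrt L/\sigma$, so that the right side of (2) is $K\Delta$. Since $\sigma\le Ks$, each of $\eta s\sqrt L$, $L$ and $\sigma/N$ is at most $K\Delta$.

For typical $x$, (15) gives $|\sigma_x-\sigma|\le K\eta s^2/\sigma$. Combining this with Lemma 6 and the Gaussian tail bound gives
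$$
|i_x-\mathbb E_xi_x-\sigma\chi|\le K\Delta \tag{18}
$$
outside probability $K\delta$.

Also $(\Phi^{-1})'(t)\le K/(t(1-t))$ and $\delta=\epsilon(1-\epsilon)/N$. Hence
$$
\Phi^{-1}(\epsilon\pm K\delta)=\Phi^{-1}(\epsilon)+O(1/N). \tag{19}
$$

**Converse.** Take a code with error probability at most $\epsilon$. We may assume $\log M\ge n\mathsf C+\sigma\Phi^{-1}(\epsilon)$.

Apply Proposition 9 to the atypical codewords, and (16) with $\phi=\delta$ to the typical ones. Since $\mathbb E_xi_x\le n\mathsf C$, (18) gives
$$
1-\epsilon\le\Pr\big(n\mathsf C+\sigma\chi+K\Delta>\log M\big)+K\delta .
$$
By (19), $\log M\le n\mathsf C+\sigma\Phi^{-1}(\epsilon)+K\Delta$.

**Achievability.** Let $\mathcal G$ be the set of typical $x$ satisfying
$$
nN-\eta\sqrt{nN}\le\|x\|_2^2\le nN .
$$
The variable $\|X\|_2^2$ is a sum of $nN$ independent exponential variables with bounded weights. It has mean $nN$ and variance $n\operatorname{tr}Q^2\asymp nN$. By the Berry–Esseen theorem, it lies in this interval with probability at least $c\eta-KN^{-1/2}$.

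By (13), $\operatorname{Var}\Psi_j(X)\le K/N$. Chebyshev's inequality and (G2) show that $X$ is atypical with probability at most $KN^{-1/2}$, provided $\rho$ is large. Since $\eta\ge N^{-1/4}$, we obtain $\Pr(X\in\mathcal G)\ge c\eta\ge\delta$.

For a real number $y$, draw $M=\lceil e^y\rceil$ independent codewords from the law of $X$ conditioned on $\mathcal G$. Decode to the unique codeword with $i_x>y+2L$, if there is one.

For each fixed output, $\mathbb Ee^{i_X}=1$ under the unconditioned law. A wrong codeword therefore passes the threshold with probability at most $e^{-y-2L}/\delta$. All wrong codewords together contribute at most $\delta$ to the error probability.

On $\mathcal G$, (10) gives $\mathbb E_xi_x\ge n\mathsf C-K\eta s$. By (18), the expected error probability is at most
$$
\Phi\big((y-n\mathsf C+K\Delta)/\sigma\big)+K\delta .
$$
By (19), this is at most $\epsilon$ for $y=n\mathsf C+\sigma\Phi^{-1}(\epsilon)-K'\Delta$. Some code attains this bound. Its columns lie in the range of $Q$, so the bound also holds for the original channel. ∎

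## 8. Proof of Theorem 2

**Linearization.** For $P_1,P_2\ge0$, put
$$
\mathbb L=\begin{pmatrix}P_1&I-H\\-(I-H)^*&P_2\end{pmatrix},\qquad \tilde P=UP_1U^* .
$$
Multiplication by $U\oplus I$ on the left and $U^*\oplus I$ on the right turns $\mathbb L$ into $\left(\begin{smallmatrix}\tilde P&I\\-I&P_2\end{smallmatrix}\right)$. Since $\det U=1$, we get $\det\mathbb L=\det(I+\tilde PP_2)$ and
$$
\mathbb L^{-1}=(U^*\oplus I)\begin{pmatrix}P_2(I+\tilde PP_2)^{-1}&-(I+P_2\tilde P)^{-1}\\(I+\tilde PP_2)^{-1}&\tilde P(I+P_2\tilde P)^{-1}\end{pmatrix}(U\oplus I).
$$
The diagonal blocks of the middle matrix lie in $[0,P_2]$ and $[0,\tilde P]$. Its other blocks have norm at most $1+\|\tilde P\|\|P_2\|$. Thus $\mathbb L^{-1}$ is tame for bounded $P_1,P_2$, and
$$
0\le(\mathbb L^{-1})_{11}\le U^*P_2U,\qquad 0\le(\mathbb L^{-1})_{22}\le UP_1U^* . \tag{20}
$$

**Existence.** Order the links by the last node on which $C_e$ is nonzero, placing those with $C_e=0$ first. Then $C_e(I-A)^{-1}B_f=0$ unless $f<e$.

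By (20) at $Z=0$, the right sides of the equations for $g_e$ and $g_{-e}$ are nonnegative and bounded, respectively, by
$$
K\Big(1+\sum_{f<e}g_f\Big),\qquad K\Big(1+\sum_{f>e}g_{-f}\Big).
$$
These triangular bounds give a box of bounded size that is mapped into itself and contains every nonnegative solution. Brouwer's theorem supplies a solution. Fix any one.

**Interpolation.** Let $Z_e(t)$ be independent matrix Brownian motions with $Z_e(1)=Z_e$. Define
$$
\mathbb W_t=\sum_e\begin{pmatrix}0&-B_eZ_e(t)C_e\\(B_eZ_e(t)C_e)^*&0\end{pmatrix},\qquad \mathcal S(T)=\sum_\alpha\tau(E_{-\alpha}T)E_\alpha .
$$
The rules $dZ_e\,T\,dZ_e^*=\tau(T)I\,dt$ and $dZ_e\,T\,dZ_e=0$ give
$$
\begin{aligned}
d\mathbb W\,T\,d\mathbb W&=-\mathcal S(T)\,dt,\\
\operatorname{tr}(T\,d\mathbb W)\operatorname{tr}(T'\,d\mathbb W)&=-\sum_\alpha\tau(E_{-\alpha}TE_\alpha T')\,dt .
\end{aligned} \tag{21}
$$

Set
$$
\mathbb L_t=\mathbb M^{-1}+\mathbb W_t-t\,\mathcal S(\mathbb M),\qquad \mathbb G_t=\mathbb L_t^{-1},\qquad \varepsilon_\alpha=\tau\big(E_{-\alpha}(\mathbb G_t-\mathbb M)\big).
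$$
For $0\le t\le1$, the matrix $\mathbb L_t$ has the form considered above, so $\mathbb G_t$ is tame uniformly in $t$. In particular, all stochastic integrals below are martingales. Also $\mathbb G_0=\mathbb M$ and $\log\det\mathbb L_1=\mathcal J(P)$.

Itô's formula gives
$$
d\mathbb G=-\mathbb G\,d\mathbb W\,\mathbb G-\sum_\alpha\varepsilon_\alpha\,\mathbb GE_\alpha\mathbb G\,dt, \tag{22}
$$
$$
d\log\det\mathbb L=\operatorname{tr}(\mathbb G\,d\mathbb W)+N\sum_e(\varepsilon_e\varepsilon_{-e}-g_eg_{-e})\,dt . \tag{23}
$$

**The mean.** By (6), normalized traces of tame matrices have variance $O(N^{-2})$. Hence, for bounded deterministic $A_0$, (22) gives
$$
\Big|\frac d{dt}\mathbb E\tau(A_0\mathbb G_t)\Big|\le K\max_\alpha|\mathbb E\varepsilon_\alpha|+KN^{-2}.
$$
Taking $A_0=E_{-\alpha}$ and using Gronwall's inequality gives $\mathbb E\varepsilon_\alpha=O(N^{-2})$. It follows that
$$
\mathbb E\tau(A_0\mathbb G_t)=\tau(A_0\mathbb M)+O(N^{-2}). \tag{24}
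$$
This proves the formula for $\lambda$, because $G=J^*(\mathbb G_1)_{11}J$ when $P=P_0+JQJ^*$.

By (G1) and (6), $\|\varepsilon_\alpha\|_{L^4}\le K/N$. Integrating (23) gives
$$
\mathcal J(P)=-\log\det\mathbb M-N\sum_eg_eg_{-e}+\int_0^1\operatorname{tr}(\mathbb G\,d\mathbb W)+O_{L^2}(1/N). \tag{25}
$$
Taking expectations proves the formula for the mean.

**Uniqueness.** Replace $N$ by $jN$ and every deterministic matrix by its tensor product with $I_j$. The hypotheses and the scalar equations (3) are unchanged. By (24), every nonnegative solution satisfies
$$
g_\alpha=\lim_{j\to\infty}\mathbb E\tau(E_{-\alpha}\mathbb G_1).
$$
The matrix $\mathbb G_1$ does not depend on the chosen solution, so the solution is unique.

**The covariance.** Construct $\mathbb G_t'$ for $P'$ using the same Brownian motions. Define the $2m\times2m$ matrix
$$
k_{\alpha\beta}(t)=\mathbb E\tau(E_{-\alpha}\mathbb G_tE_\beta\mathbb G'_t).
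$$
It is bounded, and $k(0)=\mathcal K$. By (21) and (25), the required covariance is $-\int_0^1\operatorname{tr}k(t)\,dt+O(1/N)$.

Differentiate $k$ using (22). The drift terms contribute $O(N^{-2})$, by the estimates on $\varepsilon_\alpha$. The cross-variation contributes
$$
-\sum_\gamma\mathbb E\big[\tau(E_{-\alpha}\mathbb GE_\gamma\mathbb G')\,\tau(E_{-\gamma}\mathbb GE_\beta\mathbb G')\big].
$$
The expectations factor up to $O(N^{-2})$, so $\dot k=-k^2+O(N^{-2})$.

Put $y=k(I+t\mathcal K)-\mathcal K$. Then $y(0)=0$ and $\dot y=-ky+O(N^{-2})$, so $y=O(N^{-2})$. The identity
$$
(I-tk)(I+t\mathcal K)=I-ty
$$
shows that $I+t\mathcal K$ has a bounded inverse for large $N$. Therefore $k=\mathcal K(I+t\mathcal K)^{-1}+O(N^{-2})$. Integrating the trace and taking real parts gives the covariance formula.

**Normal approximation.** Chatterjee's inequality [18, Theorem 2.2] applies to a real $C^2$ function $f$ of a standard Gaussian vector with finite fourth moment. It bounds the total variation distance to the Gaussian with the same mean and variance by
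$$
2\sqrt5\,\big(\mathbb E\|\nabla f\|^4\big)^{1/4}\big(\mathbb E\|\nabla^2f\|^4\big)^{1/4}\big/\operatorname{Var}f .
$$
For our linear combinations, $\|\nabla f\|\le\Lambda$ and $\|\nabla^2f\|\le\Lambda/N$, as in Lemma 5. This completes the proof. ∎

## 9. Consequences and scope

**Proof of Corollary 3.** Unitary invariance and concavity allow us to take $Q=I$. Use two nodes, with $A=0$, $P_0=0$, $P=z^{-1}I\oplus0$ and $R^*R=0\oplus I$. Equation (3) becomes
$$
g_1=\frac1{z+g_{-1}},\qquad g_{-1}=\frac\gamma{1+g_1}.
$$
Its solution is $g_{-1}=z\delta_0$ and $g_1=1/(z(1+\delta_0))$.

The matrix $\mathcal K$ has zero diagonal and off-diagonal entries $g_1^2$ and $g_{-1}^2/\gamma$. Theorem 2 gives $\lambda\to\lambda_0$ and $\mathsf v\to-\log(1-\lambda_0^2/\gamma)$. By Theorem 1, for every fixed $\epsilon$,
$$
\frac{\log M^*(n,\epsilon)-n\mathsf C}{\sqrt{nN}}\longrightarrow\theta_+\Phi^{-1}(\epsilon).
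$$
Inverting this strictly increasing limit gives the stated error probability. By [2, Theorem 1], centering at the limiting capacity instead makes no difference.

It remains to identify the constant. In [2], $\theta_+^2$ is defined as
$$
-\beta\log(1-\lambda_0^2/\gamma)+\gamma+(z^2-t^4)\,\delta_0'(z),\qquad t=(1+\delta_0)^{-1}.
$$
Differentiating $\gamma=\delta_0(z+t)$ gives $\delta_0'=-\delta_0/(z+t^2)$. The last two terms therefore sum to $\delta_0(t+t^2)=1-t^2=\lambda_0(2-\lambda_0)$. ∎

**A lower bound on $\mathsf v$.** Suppose that multiplying some set of the $Z_e$ by $t$ multiplies $F$ by $t$ and leaves $\Sigma$ unchanged. This holds when the signal leaves a noiseless transmitter only through zero-mean links.

Let $\Xi=N\sum\|Z_e\|_2^2$, summed over that set. Differentiating the Gaussian density at $t=1$ gives
$$
\operatorname{Cov}(\mathcal I(Q),\Xi)=\mathbb E\operatorname{tr}(GQ)=\lambda N .
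$$
Since $\operatorname{Var}\Xi\le m\kappa^2N^2$, we obtain $\mathsf v\ge\lambda^2/(m\kappa^2)$.

**Computing $Q$.** Fix a constant $q\ge\|Q\|$. Let $\hat Q$ maximize the deterministic approximation of $\mathbb E\mathcal I$ from Theorem 2 over $0\le Q'\le qI$, $\operatorname{tr}Q'\le N$. Then $\mathbb E\mathcal I(\hat Q)\ge\mathsf C-O(1/N)$.

For the enhanced channel, the expected mutual information is at least as large. It equals $\mathsf C$ at $Q$ and has gradient $\lambda I$ there. Along the segment from $Q$ to $\hat Q$, its second derivative is
$$
-\mathbb E\|S_t^{-1/2}F(\hat Q-Q)F^*S_t^{-1/2}\|_2^2\le-c\|\hat Q-Q\|_2^2 .
$$
Here $S_t$ is the output covariance. The inequality follows from Lemma 7 by restricting to $\mathcal B$, on which $S_t\le KI$.

Hence $\|\hat Q-Q\|_2^2=O(1/N)$. By (6) and the resolvent identity, replacing $Q$ by $\hat Q$ changes $\mathsf v$, $\lambda$ and $\mathsf V/N$ by $O(1/N)$. Thus (3) determines $\mathsf C$, $\mathsf v$ and $\mathsf V/N$ to that accuracy.

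**Scope.** The results assume Gaussian fading, fixed linear relay operations, a bounded number of links and channel knowledge at the receiver. We do not claim that the exponent $1/4$ in (2) is optimal.
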